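\documentclass[oneside,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathcal{F}}
\def\JJ{\mathcal{J}}
\def\PP{\mathcal{P}}
\def\WW{\mathsf{W}}
\def\tW{\tilde{\mathsf{W}}}
\def\ee{\mathsf{e}}
\def\rr{\mathsf{r}}
\def\dd{\mathrm{d}}

\begin{document}
\title[Stationary local random countable sets by counting zeros]
{A continuum of stationary local random countable sets by counting common zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vidmar and Warren answered a question of Tsirelson by showing that the last
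zeros of squared Bessel processes of dimensions $d\in(0,2)$ form pairwise
disjoint, dense, stationary, local random countable sets over the Wiener noise.
We give a short proof of their theorem. Disjointness comes from counting the
common zeros of two such processes, and needs only the strong Markov property
and the generalized arcsine law, whose derivation is included. The count is
unaffected by a change of sign of either driving Brownian motion; in consequence
the associated noises are pairwise non-isomorphic over the whole range of
dimensions. We also prove the splitting and minimality theorems of Vidmar and
Warren without constructing perfect versions of the sets or of their indexations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main result}
The times of the local minima of a two-sided Brownian motion $B$ form a dense
countable set. This set is local: its part in an interval can be listed using
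only the increments of $B$ there. It is also stationary: shifting the path
shifts the set. The local maxima and the local extrema have the same properties.
Whether these three exhaust the possibilities was a question of Tsirelson
\cite[Question~2e3]{tsirelson}, who was looking for new noises.

Vidmar and Warren \cite{vw} settled it with the following construction. For
$d\in(0,2)$ let $Z=Z^{(d)}$ be the squared Bessel process of dimension $d$ given by
\begin{equation}\label{sde}
Z_t=2\int_0^t\sqrt{Z_u}\,\dd B_u+d\cdot t,\qquad t\geq0.
\end{equation}
Write $\Delta_s:=B_{s+\cdot}-B_s$. For real $s<t$ let
$$g^{(d)}_{s,t}:=s+\max\{u\in[0,t-s]:Z^{(d)}_u(\Delta_s)=0\}$$
be the last zero up to time $t$ of the solution started at time $s$, and put
$$M^{(d)}:=\{g^{(d)}_{p,q}:(p,q)\in\QQ^2,\ p<q\}.$$

\begin{theorem}\label{main}
The sets $M^{(d)}$, $d\in(0,2)$, have the following properties.
\begin{enumerate}[(i)]
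\item\label{main:i} Each $M^{(d)}$ is a dense stationary local random countable
set, and $M^{(1)}$ is a.s. the set of the local minima of $B$.
\item\label{main:ii} If $d_1\ne d_2$, then $M^{(d_1)}\cap M^{(d_2)}=\emptyset$ a.s.
\item\label{main:iii} If $d_1\ne d_2$, then also
$M^{(d_1)}\cap M^{(d_2)}(-B)=\emptyset$ a.s.
\end{enumerate}
In particular, for $d\neq1$ the set $M^{(d)}$ a.s. contains no local extremum of $B$.
\end{theorem}

Items~\ref{main:i} and~\ref{main:ii} are the main result of \cite{vw}, see
Propositions~4.3 and~4.9 there.\footnote{Numbering and comparisons refer to the
arXiv version of \cite{vw}.} Item~\ref{main:iii} is obtained in
\cite[Proposition~7.15]{vw} when both dimensions are at least one, by a separate
argument. Here it comes for all dimensions together with \ref{main:ii}.

The difficulty lies in \ref{main:ii}. The proof in \cite{vw}, the only earlier
one known to us, examines the path just after the last zero $g=g^{(d)}_{0,t}$
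and shows that
$$\frac1{\log(1/\epsilon)}\int_{g+\epsilon}^t\frac{\dd u}{Z_u}\to\frac1{2-d}
\quad\text{a.s. as }\epsilon\downarrow0.$$
This draws on the absolute continuity of the Bessel meander with respect to a
Bessel process of dimension $4-d$, on a strong law for the clock of the latter,
and on time inversion. The comparison theorem for stochastic differential
equations then relates the limits for two dimensions.

None of these four results is needed below. Let $d_1<d_2$, and run through the
common zeros of the two processes, waiting a time $\epsilon$ after each. Every
such trial gives the second process a chance of order $\epsilon^{1-d_2/2}$ to
stay away from zero for the rest of $[0,t]$, which ends the trials. Their mean
number is therefore $O(\epsilon^{d_2/2-1})$. The first process begins a long
excursion in a given trial with probability only $O(\epsilon^{1-d_1/2})$, and
the product of the two bounds tends to zero.

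\subsection{Article structure and relation to earlier work}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:sets} derives
locality and stationarity from a nesting property, and Section~\ref{sec:bessel}
completes the proof of Theorem~\ref{main}. The nesting property, its use, and
its verification by coalescence are due to \cite{vw}; we give condensed but
complete arguments. Lemma~\ref{arcsine} is classical. The new step is
Proposition~\ref{count}. Counting trials at successive stopping times is of
course an old way of excluding exceptional times; compare Burdzy's proof
\cite{burdzy} that Brownian motion has no points of increase.

The last two sections are complements, on which Theorem~\ref{main} does not
depend. Section~\ref{sec:split} shortens the proof of the principal structural
result of \cite{vw}, a generalization of the Wiener--Hopf splitting of Brownian
motion at its minimum \cite{gp}, and deduces minimality from it. (A related
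discrete-time problem is treated in \cite{vidmar}.) Section~\ref{sec:noises}
applies Theorem~\ref{main}\ref{main:iii} to noises. It is the only place where
a result of \cite{vw} is used without proof.

\subsection{General notation}
The expectation of $f$ under a probability $\mathsf Q$ is $\mathsf Q[f]$, and
$\mathsf Q[f;A]:=\mathsf Q[f\mathbf 1_A]$. An interval is called rational when
both its endpoints are. Gamma laws have unit scale, and $\inf\emptyset:=\infty$.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega_0$ be the space of continuous paths $\omega:\RR\to\RR$ with
$\omega(0)=0$, let $B$ be its coordinate process, and let $\WW$ be the completed
two-sided Wiener measure. For $-\infty\le s\le t\le\infty$, the increments of
$B$ on $(s,t)$ and the null sets generate the $\sigma$-field $\FF_{s,t}$. The
shifts $\Delta_h$, $h\in\RR$, and the sign change $-B$ are measure-preserving
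maps of $\Omega_0$. We write $f(\Delta_h)$ and $f(-B)$ for compositions with
them. Stopping times refer to the Brownian filtration $(\FF_{0,t})_{t\geq0}$,
which satisfies the usual conditions.

Besides It\^o's formula, we use the following basic facts about \eqref{sde}, see
\cite[Section~XI.1, in particular Corollary~XI.1.4]{ry}.
\begin{enumerate}[(Z1)]
\item\label{Z1} Pathwise uniqueness holds, and there is a continuous nonnegative
solution $Z$ adapted to $(\FF_{0,t})_{t\geq0}$.
\item\label{Z2} If $S$ is a stopping time, then on $\{S<\infty,Z_S=0\}$, given
the past at $S$, the process $Z_{S+\cdot}$ has the law of $Z$. (It solves
\eqref{sde} with $\Delta_S$ in place of $B$.)
\item\label{Z3} For $t>0$, $Z_t/(2t)$ has the gamma law of shape $d/2$. In
particular $Z_t>0$ a.s.
\end{enumerate}
Since $-B$ generates the same filtration as $B$, \ref{Z2} applies to $Z(-B)$ as well.

\section{Locality and stationarity from honest indexations}\label{sec:sets}

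The next two definitions follow \cite[Definitions~3.2 and~5.1]{vw}.

\begin{definition}
A map $M:\Omega_0\to2^\RR$ is a \emph{random countable set} if there are random
variables $\xi_1,\xi_2,\ldots$ with values in $\RR\cup\{\dagger\}$ such that
$M=\{\xi_1,\xi_2,\ldots\}\setminus\{\dagger\}$ a.s. Such a sequence is an
\emph{enumeration} of $M$. The set is \emph{dense} if it is a.s. dense in $\RR$;
\emph{local} if $M\cap(s,t)$ has an $\FF_{s,t}$-measurable enumeration whenever
$-\infty\le s<t\le\infty$; and \emph{stationary} if $M=h+M(\Delta_h)$ a.s. for
each $h\in\RR$.
\end{definition}

\begin{definition}
An \emph{honest indexation} is a family $\tau$ of random variables $\tau_{s,t}$,
$s<t$ real, such that for all real $h$ and $s\le u<v\le t$:
\begin{enumerate}[(H1)]
\item\label{H1} $\tau_{s,t}$ is $\FF_{s,t}$-measurable and belongs to $(s,t)$ a.s.;
\item\label{H2} $\tau_{s+h,t+h}=h+\tau_{s,t}(\Delta_h)$ a.s.;
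\item\label{H3} $\tau_{u,v}=\tau_{s,t}$ a.s. on $\{\tau_{s,t}\in(u,v)\}$.
\end{enumerate}
The set it indexes is $M_\tau:=\{\tau_{p,q}:(p,q)\in\QQ^2,\ p<q\}$. For an
interval $J=(s,t)$ we also write $\tau_J:=\tau_{s,t}$.
\end{definition}

The rational intervals play no special role in the definition of $M_\tau$.

\begin{lemma}\label{base}
Let $\tau$ be an honest indexation, $U\subset\RR$ an open set, and $\JJ$ a
countable base for the topology of $U$ consisting of non-empty bounded open
intervals. Then $M_\tau\cap U=\{\tau_J:J\in\JJ\}$ a.s.
\end{lemma}
\begin{proof}
Off one null set, \ref{H1} and \ref{H3} hold for all the intervals that are
rational or belong to $\JJ$. If $K$ is rational and $\tau_K\in U$, pick
$J\in\JJ$ with $\tau_K\in J\subset K$. Conversely, if $J\in\JJ$, pick a rational
$K$ with $\tau_J\in K\subset J$. In both cases $\tau_J=\tau_K$ by \ref{H3}.
\end{proof}

\begin{proposition}\label{sets}
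Let $\tau$ and $\tau'$ be honest indexations.
\begin{enumerate}[(i)]
\item\label{sets:i} $M_\tau$ is a dense stationary local random countable set.
\item\label{sets:ii} If $\WW(\tau_{0,t}=\tau'_{0,t})=0$ for all $t>0$, then
$M_\tau\cap M_{\tau'}=\emptyset$ a.s.
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{sets:i}. Density is clear from \ref{H1}. For locality, apply
Lemma~\ref{base} to the rational subintervals of $U=(s,t)$ and use \ref{H1}. For
stationarity, apply it to $U=\RR$ and the translates by $h$ of the rational
intervals, and use \ref{H2}.

\ref{sets:ii}. Let $J$ and $K$ be rational intervals. If they are disjoint, then
$\tau_J\neq\tau'_K$ a.s. Otherwise $\tau_J=\tau'_K$ a.s. implies
$\tau_{J\cap K}=\tau'_{J\cap K}$ by \ref{H3}. The latter event is null by
\ref{H2} and the assumption.
\end{proof}

\section{The Bessel examples}\label{sec:bessel}

For $d\in(0,2)$ let $F_d$ be the distribution function of the beta law with
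parameters $(1-d/2,d/2)$. Its density is proportional to $x^{-d/2}(1-x)^{d/2-1}$
on $(0,1)$, so for some $c_d>0$,
\begin{equation}\label{asymp}
F_d(x)\sim c_d\,x^{1-d/2}\quad\text{as }x\downarrow0.
\end{equation}
Our only computation is the generalized arcsine law, which goes back to Dynkin
and Lamperti (see \cite{panzo} for the Bessel case and an extension). We include
the usual derivation through the gamma law.

\begin{lemma}\label{arcsine}
For $0<a<b$ we have $\WW(Z^{(d)}\text{ has no zero in }[a,b])=F_d(a/b)$.
\end{lemma}
\begin{proof}
Let $G$ and $G'$ be independent gamma variables of shapes $1-d/2$ and $d/2$
under a probability $\mathsf Q$, and let $H$ be the distribution function of
$G$. On $(0,\infty)$ it satisfies $xH''+(x+d/2)H'=0$. Hence
$\phi(u,z):=H\big(z/(2(b-u))\big)$ satisfies
$$\partial_u\phi+2z\,\partial_z^2\phi+d\,\partial_z\phi=0,\qquad u<b,\ z>0.$$
Let $\rho$ be the first zero of $Z$ in $[a,\infty)$. Apply It\^o's formula from
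time $a$ until $Z$ enters $[0,1/n]$, and let $n\to\infty$. This shows that
$\phi(u\wedge\rho,Z_{u\wedge\rho})$, $u\in[a,b)$, is a bounded martingale. As
$Z_b>0$ a.s., its limit as $u\uparrow b$ is $\mathbf 1_{\{\rho>b\}}$. Thus, by
\ref{Z3},
\[
\WW(\rho>b)=\WW[\phi(a,Z_a)]=\mathsf Q\Big(G\le\frac{aG'}{b-a}\Big)
=\mathsf Q\Big(\frac G{G+G'}\le\frac ab\Big)=F_d(a/b).\qedhere
\]
\end{proof}

\begin{proposition}\label{honest}
For $d\in(0,2)$, both $g^{(d)}$ and $g^{(d)}(-B)$ are honest indexations.
\end{proposition}
\begin{proof}
By symmetry it is enough to consider $g=g^{(d)}$. Property \ref{H2} holds by
definition, so in the other two we may take $s=0$. For $0<a<t$ the event
$\{g_{0,t}<a\}=\{\min_{[a,t]}Z>0\}$ belongs to $\FF_{0,t}$ and has probability
$F_d(a/t)$. This gives \ref{H1}.

For \ref{H3}, let $Z':=Z_{\cdot-u}(\Delta_u)$ be the solution started from zero
at time $u$, and let $\rho$ be the first time in $[u,\infty)$ at which $Z=Z'$.
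The process that follows $Z'$ until $\rho$ and $Z$ afterwards solves the same
equation as $Z'$. By \ref{Z1}, therefore, $Z=Z'$ on $[\rho,\infty)$ a.s. On
$[u,\rho)$ we have $Z>Z'\geq0$, by continuity and because $Z_u\geq0=Z'_u$. So if
$g_{0,t}\in(u,v)$, then $g_{0,t}\geq\rho$, and $g_{0,t}$ is also the last zero
of $Z'$ in $[u,v]$.
\end{proof}

We come to the count announced in the Introduction.

\begin{proposition}\label{count}
Let $0<d_1<d_2<2$ and $t>0$. Put $X:=Z^{(d_1)}(\pm B)$ and $Y:=Z^{(d_2)}(\pm B)$,
with any choice of the two signs. Then the last zero $g$ of $X$ in $[0,t]$ is
a.s. not a zero of $Y$.
\end{proposition}
\begin{proof}
Fix $0<\epsilon<\delta<t$. Define the stopping times
$$S_0:=0,\qquad S_{k+1}:=\inf\{u\geq S_k+\epsilon:X_u=Y_u=0\},$$
and set $m:=\sum_{k\geq0}\WW(S_k\le t)$. Both processes vanish at each finite
$S_k$, so \ref{Z2} and Lemma~\ref{arcsine} apply to either of them there.

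If $S_k\le t$ and $Y$ has no zero in $[S_k+\epsilon,S_k+t]$, then $S_{k+1}>t$.
This can thus happen for at most one $k$, and summing the probabilities gives
$$m\,F_{d_2}(\epsilon/t)\le1.$$

Suppose now that $Y_g=0$ and $g\le t-\delta$. Let $k$ be the largest index with
$S_k\le g$. Since $g$ is a common zero and $S_{k+1}>g$, we must have
$g<S_k+\epsilon$. So $[S_k+\epsilon,S_k+\delta]$ is contained in $(g,t]$, where
$X$ has no zero. Summing over the possible $k$ and using \eqref{asymp},
$$\WW(Y_g=0,\ g\le t-\delta)\le m\,F_{d_1}(\epsilon/\delta)
\le\frac{F_{d_1}(\epsilon/\delta)}{F_{d_2}(\epsilon/t)}
=O\big(\epsilon^{(d_2-d_1)/2}\big).$$
Let $\epsilon\downarrow0$ and then $\delta\downarrow0$, recalling that $g<t$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion of \ref{main:i} follows from Propositions~\ref{honest}
and~\ref{sets}\ref{sets:i}. Items~\ref{main:ii} and~\ref{main:iii} follow from
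Proposition~\ref{sets}\ref{sets:ii}, whose hypothesis is supplied by
Proposition~\ref{count}. Finally, by It\^o's formula $(B_t-\min_{[0,t]}B)^2$
solves \eqref{sde} with $d=1$. Hence $g^{(1)}_{p,q}$ is the a.s. unique minimizer
of $B$ on $[p,q]$. These minimizers, for rational $p<q$, are a.s. exactly the
local minima.
\end{proof}

\section{Splitting and minimality}\label{sec:split}

\subsection{Splitting at an honest indexation}
Let $\tau$ be any honest indexation and $M'$ any stationary local random
countable set. Let $\tW$ be the completed product of $\WW$ and of an exponential
law, with coordinates $(B,\ee)$, and put $\theta:=\tau_{0,\ee}$.

Here we use a jointly measurable version of $(\tau_{0,t})_{t>0}$. By \ref{H3},
one such version is $\limsup_n\tau_{0,q_n(t)}$, where the rationals
$q_n(t)\in(0,t)$ are Borel in $t$ and tend to $t$. By Fubini's theorem the
choice of version is immaterial, and the relations below that hold a.s. for each
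fixed $t$ may be used with $t=\ee$.

Set $I:=\mathbf 1_{\{\theta\in M'\}}$, and cut the path at $\theta$ into
$$\Pi^-:=\big(\theta,(B_{\theta-u}-B_\theta)_{u\geq0}\big),\qquad
\Pi^+:=\big(\ee-\theta,(B_{\theta+u}-B_\theta)_{u\geq0}\big).$$
Let $\PP$ be the $\sigma$-field generated by the values at $\theta$ of the
bounded left-continuous $(\FF_{-\infty,t})_{t\geq0}$-adapted processes. Then
$\Pi^-$ is $\PP$-measurable. By the usual description of the predictable
$\sigma$-field, and since $\theta>0$ a.s., $\PP$ is generated up to null sets by
the $\pi$-system
\begin{equation}\label{pi}
L\cap\{\theta>l\},\qquad l\geq0,\ L\in\FF_{-\infty,l}.
\end{equation}

Write $\rr\omega:=\omega(-\,\cdot)$ for time reversal. It preserves $\WW$,
exchanges $\FF_{s,t}$ with $\FF_{-t,-s}$, and satisfies
$\rr\Delta_h=\Delta_{-h}\rr$. So $\hat\tau_{s,t}:=-\tau_{-t,-s}(\rr)$ is an
honest indexation and $\hat M':=-M'(\rr)$ is a stationary local random countable
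set. Objects built from $(\hat\tau,\hat M')$ will carry a hat.

\begin{theorem}[{\cite[Theorem~5.7]{vw}}]\label{split}
Under $\tW$:
\begin{enumerate}[(i)]
\item\label{split:i} $\PP$ is independent of $\Pi^+$;
\item\label{split:ii} the event $\{\theta\in M'\}$ has probability zero or one;
\item\label{split:iii} $\Pi^+$ has the same law as $\hat\Pi^-$.
\end{enumerate}
\end{theorem}

We keep the plan of \cite{vw}: restart just before $\tau_{0,\cdot}$ passes a
level, then reverse time. There the restart takes place at general stopping
times. That calls for versions of $\tau$ and $M'$ whose shift identities hold at
all times simultaneously, constructed in
\cite[Proposition~3.21, Corollary~3.26 and Lemma~5.4]{vw}. These constructions
become unnecessary if the stopping times take countably many values. The next
lemma provides such times; the same approximation occurs, for another purpose,
in the proof of \cite[Theorem~5.9]{vw}.

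\begin{lemma}\label{discrete}
Let $l\geq0$ and let $T>l$ be a stopping time. There are finite stopping times
$S_n\geq l$, each taking countably many values, such that a.s. $S_n\to T$ and
$S_n<T$ for all large $n$.
\end{lemma}
\begin{proof}
Every strictly positive stopping time $T$ of the Brownian filtration is the
increasing limit of stopping times $T_n<T$ \cite[Sections~VI.12 and~VI.15]{rw}.
Replace $T_n$ by $(T_n\wedge n)\vee l$, and let $S_n$ be $T_n$ rounded up to a
multiple of $\eta_n$, where $\eta_n\in(0,1/n)$ is so small that
$\WW(S_n\geq T)\le2^{-n}$. Conclude by the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
We first show that
\begin{equation}\label{claim}
\PP\text{ is independent of }(I,\Pi^+).
\end{equation}
Let $V=V(B,\ee)$ be a bounded measurable function of $(I,\Pi^+)$. For $s\geq0$
put $V_s:=V(\Delta_s,\ee-s)$ on $\{s<\ee\}$. A.s. on $\{\theta>s\}$ we have
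$\theta=s+\tau_{0,\ee-s}(\Delta_s)$ by \ref{H2} and \ref{H3}, and also
$M'=s+M'(\Delta_s)$. Hence $V_s=V$ there. Further, $V(\cdot,t)$ is
$\FF_{0,\infty}$-measurable for each $t$, by \ref{H1} and the locality of $M'$.
Independence of increments and the lack of memory of $\ee$ therefore give
$\tW[V_s;A,s<\ee]=\tW(A,s<\ee)\tW[V]$ for $A\in\FF_{-\infty,s}$.

Fix $l\geq0$ and $L\in\FF_{-\infty,l}$. If $S\geq l$ is a finite stopping time
with countably many values, then decomposing according to these values we get
\begin{equation}\label{restart}
V_S=V\text{ a.s. on }\{\theta>S\},\qquad
\tW[V_S;L,S<\ee]=\tW(L,S<\ee)\,\tW[V].
\end{equation}
For $a>l$ consider the stopping time
$T:=\inf\{q\in\QQ\cap(a,\infty):\tau_{0,q}>a\}$. Up to null sets,
\begin{equation}\label{passage}
\{T<\ee\}=\{\theta>a\}\subset\{T\le\theta\}.
\end{equation}
Indeed, by \ref{H3}, $\tau_{0,q}=\theta$ for all rational $q\in(\theta,\ee)$. So
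$\theta>a$ forces $T\le\theta<\ee$, while $\theta\le a$ forces $T\geq\ee$.

Take the $S_n$ of Lemma~\ref{discrete} for this $T$. Since $T\neq\ee$ a.s., the
indicator of $\{S_n<\ee\}$ a.s. equals that of $\{T<\ee\}$ for large $n$. On the
latter event $S_n<T\le\theta$, and so $V_{S_n}=V$, for large $n$. Bounded
convergence in \eqref{restart}, together with \eqref{passage}, yields
$$\tW[V;L,\theta>a]=\tW(L,\theta>a)\,\tW[V].$$
Letting $a\downarrow l$ we get independence from the $\pi$-system \eqref{pi}.
This proves \eqref{claim}, and with it \ref{split:i}.

The map $R(\omega,t):=(\rr\Delta_t\omega,t)$ preserves $\tW$. By \ref{H2} and the
stationarity of $M'$ we have $\hat\theta\circ R=\ee-\theta$ and
$\hat M'\circ R=\ee-M'$ a.s., whence
$$(\hat\Pi^-,\hat I)\circ R=(\Pi^+,I)\quad\text{a.s.}$$
This gives \ref{split:iii}. Combined with \eqref{claim} for $(\hat\tau,\hat M')$,
it also shows that $\Pi^+$ is independent of $I$. By \eqref{claim} for
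$(\tau,M')$, the three variables $\Pi^-$, $I$, $\Pi^+$ are then jointly
independent. But $(B,\ee)$, and hence $I$, is a measurable function of
$(\Pi^-,\Pi^+)$. So $I$ is independent of itself, which is \ref{split:ii}.
\end{proof}

\subsection{Minimality}
A dense stationary local random countable set is called \emph{minimal} if it is
a.s. equal to each of its dense stationary local random countable subsets. We
recover \cite[Corollaries~6.4 and~6.6]{vw} in the following form.

\begin{corollary}
Let $\tau$ be an honest indexation and $M'$ a stationary local random countable
set. Then either $M_\tau\subset M'$ a.s. or $M_\tau\cap M'=\emptyset$ a.s. In
particular $M_\tau$ is minimal, and so is each $M^{(d)}$, $d\in(0,2)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{split}\ref{split:ii}, $c:=\tW(\theta\in M')$ is $0$ or $1$. So
$\WW(\tau_{0,t}\in M')=c$ for almost every $t>0$, and in particular along some
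sequence $t_n\downarrow0$. By stationarity $\WW(\tau_{p,p+t_n}\in M')=c$ for all
$p\in\QQ$ and all $n$. The intervals $(p,p+t_n)$ form a base for the topology of
$\RR$, so by Lemma~\ref{base} these variables enumerate $M_\tau$.
\end{proof}

\section{Noises out of the Bessel sets}\label{sec:noises}

Marking the points of a dense stationary local random countable set $M$ with
independent fair signs produces a noise $N^M$ \cite[Section~7]{vw}. For the local
minima it is Warren's noise of splitting \cite{warren}. According to
\cite[Theorem~7.11]{vw}, $N^{M_1}$ and $N^{M_2}$ are isomorphic if and only if
$M_1=M_2$ a.s. or $M_1=M_2(-B)$ a.s. This criterion is applied in
\cite[Corollary~7.16]{vw} to the dimensions in $[1,2)$, and the classification
of the full family is left open there. Theorem~\ref{main} completes it.

\begin{corollary}
The noises $N^{M^{(d)}}$, $d\in(0,2)$, are pairwise non-isomorphic.
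\end{corollary}
\begin{proof}
For $d_1\neq d_2$, the dense set $M^{(d_1)}$ is a.s. disjoint from both
$M^{(d_2)}$ and $M^{(d_2)}(-B)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{burdzy}
K.~Burdzy.
On nonincrease of Brownian motion.
\emph{Ann. Probab.}, 18:978--980, 1990.

\bibitem{gp}
P.~Greenwood and J.~Pitman.
Fluctuation identities for L\'evy processes and splitting at the maximum.
\emph{Adv. in Appl. Probab.}, 12:893--902, 1980.

\bibitem{panzo}
H.~Panzo.
Independent factorization of the last zero arcsine law for Bessel processes with drift.
\emph{Electron. Commun. Probab.}, 26:1--11, 2021.

\bibitem{ry}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}.
Springer, third edition, 1999.

\bibitem{rw}
L.~C.~G. Rogers and D.~Williams.
\emph{Diffusions, Markov Processes and Martingales. Volume~2: It\^o Calculus}.
Cambridge University Press, second edition, 2000.

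\bibitem{tsirelson}
B.~Tsirelson.
Nonclassical stochastic flows and continuous products.
\emph{Probab. Surv.}, 1:173--298, 2004.

\bibitem{vidmar}
M.~Vidmar.
Symmetric splitting of one-dimensional noises.
arXiv:2504.06850, 2025.

\bibitem{vw}
M.~Vidmar and J.~Warren.
Stationary local random countable sets over the Wiener noise.
\emph{Probab. Theory Related Fields}, 188:1063--1129, 2024. arXiv:2212.06003.

\bibitem{warren}
J.~Warren.
Splitting: Tanaka's SDE revisited.
arXiv:math/9911115, 1999.

\end{thebibliography}
\end{document}
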